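\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\crb}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\holforms}{\mathrm{T}'}
\newcommand{\charforms}{\mathrm{T}^0}
\newcommand{\holsheaf}{\mathcal{T}'}
\newcommand{\hull}{\hat{\mathcal{T}}^0}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\imag}{Im}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of the regularity of infinitesimal automorphisms]{A short proof of the regularity of infinitesimal automorphisms of involutive structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

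\begin{abstract}
We give an elementary proof of two theorems of Lamel and Braun Rodrigues: Lewy's theorem for sections of vector bundles over an involutive structure, and the smoothness of infinitesimal automorphisms. After a rescaling, the equation for a section becomes a small perturbation of an equation with affine coefficients, which we invert by the Cauchy--Pompeiu formula. The proof needs no approximate solutions, no $L^2$ estimates and no pseudodifferential operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note has two aims. The first is to give an elementary proof of the microlocal regularity theorem of Lamel and Braun Rodrigues \cite{LB} for sections of vector bundles over an involutive structure. The second is to recover their results on the smoothness of infinitesimal automorphisms. Apart from the basic properties of distributions and wave front sets, we use only Taylor's formula and the Cauchy--Pompeiu formula in one variable.

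The subject begins with Lewy's extension theorem \cite{Lewy}. In microlocal terms, it says that a negative eigenvalue of the Levi form excludes a characteristic covector from the wave front set of every CR function. For locally integrable structures, this point of view was developed by Baouendi, Chang and Treves \cite{BCT}. Berhanu and Xiao \cite[Theorem 2.9]{BX} proved a smooth version on abstract CR manifolds, and Lamel and Braun Rodrigues extended it to bundles as follows. The terminology is recalled in Sections~\ref{sec:involutive} and~\ref{sec:characteristic}.

\begin{thm}[{\cite[Theorem 1.1]{LB}}]\label{thm:levi}
Let $u$ be a distributional $\crb$-section of a $\crb$-bundle over a smooth involutive structure $(M,\crb)$, defined near $p\in M$. If the Levi form in $\sigma\in\charforms_p$ has a negative eigenvalue, then $\sigma\notin\WF(u)$.
\end{thm}

F\"urd\"os and Lamel \cite{FL} showed that one-sided microlocal regularity of this kind forces the infinitesimal automorphisms of a finitely nondegenerate CR manifold to be smooth. For involutive structures, the corresponding results are Theorem 1.3 and Corollary 1.4 of \cite{LB}. They are stated there for bounded vector fields; as in \cite{FL}, local integrability is enough.

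\begin{thm}\label{thm:autos}
Let $(M,\crb)$ be an involutive structure with normal crossing exceptional locus at $p$. Suppose that it is nondegenerate at $p$ or, more generally, has normal crossing degeneracy locus at $p$. If a locally integrable infinitesimal automorphism $X$ extends microlocally at $p$, then $X$ is smooth near $p$.
\end{thm}

\begin{cor}\label{cor:autos}
If $(M,\crb)$ is Levi-nonflat at $p$, then all distributional $\crb$-sections and all infinitesimal automorphisms extend microlocally at $p$, so this hypothesis can be dropped from Theorem~\ref{thm:autos}. In particular, locally integrable infinitesimal automorphisms of a Levi-nonflat, finitely nondegenerate abstract CR manifold are smooth.
\end{cor}

The analytic difficulty lies in Theorem~\ref{thm:levi}, which concerns a system $Lu+Au=0$ with a complex vector field $L$ and a smooth matrix $A$. We know of two earlier routes to it. The proof in \cite{LB} straightens $L$, adds a variable, and constructs approximate first integrals and an approximately parallel frame by Borel summation. It then deforms an FBI integral and applies the FBI characterization of the wave front set. The other route is H\"ormander's subelliptic estimate with loss of half a derivative \cite{H66}, \cite[Chapters 26--27]{H4}, which absorbs the term $Au$; see \cite[Section 3.3]{BB} for a sketch of the scalar argument. That argument is quick to describe, but it rests on the pseudodifferential calculus, Sobolev continuity and G\aa rding's inequality, and it needs a regularization to pass from the estimate to distributions.

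Our proof replaces these tools by one explicit identity, formula \eqref{eq:inverse} below. We view $u$ at frequency $h^{-2}$ and at spatial scale $h$. The system then takes the form $(Q+hR)\tilde u=O(h^\infty)$, where $Q$ is a scalar operator with affine coefficients and $A$ is part of $R$. The identity recovers $\tilde u$ from $Q\tilde u$, so every bound for $\tilde u$ improves itself by a factor $h$. The estimate does not depend on the constant term of $Q$. For this reason we need no normal form for $L$ and no separate argument away from the characteristic set. Even the microlocal elliptic regularity required for Corollary~\ref{cor:autos} comes out as a special case.

Several ingredients are borrowed. Rescaling to an operator with affine coefficients goes back to \cite{H66}, and inverting a model operator on the Schwartz space underlies parametrix constructions such as \cite{BdM}. Testing against wave packets with general Schwartz profiles is familiar from \cite{Folland,KKI}, and Kato and Ito \cite{KI} use it to improve decay step by step for Schr\"odinger equations. The operators in \eqref{eq:family} are ordered Weyl displacement operators, as in \cite{CG}. Our contribution is to combine these with the Cauchy kernel into a direct proof. For Theorem~\ref{thm:autos} we claim no new idea: Section~\ref{sec:characteristic} is the multiplier argument of \cite{FL,LB}, without the calculus of $\crb$-modules.

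\section{Involutive structures and $\crb$-bundles}\label{sec:involutive}

An \emph{involutive structure} on a smooth manifold $M$ is a subbundle $\crb\subset\C TM$ whose sections are closed under brackets. Its annihilator is denoted by $\holforms\subset\C T^*M$, and $\charforms=\holforms\cap T^*M$ is the \emph{characteristic set}. The \emph{Levi form} in $\sigma\in\charforms_p$ is the Hermitian form on $\crb_p$ defined by
\[
\mathfrak{L}^\sigma(L_p,K_p)=\frac1{2i}\,\sigma\big([L,\overline K]_p\big)
\]
for local sections $L,K$ of $\crb$. We call $M$ \emph{Levi-nonflat} at $p$ if $\mathfrak L^\sigma\neq0$ for every nonzero $\sigma\in\charforms_p$; see Remark~\ref{rmk:nonflat}.

\subsection{Sections and their wave front sets}
A \emph{$\crb$-bundle} is a smooth complex vector bundle with a flat partial connection $D$ along $\crb$. A distributional section $u$ is a \emph{$\crb$-section} if $D_Lu=0$ for all local sections $L$ of $\crb$. In a local frame, $u$ is a $\C^r$-valued distribution, and by the Leibniz rule the condition reads
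\begin{equation}\label{eq:system}
Lu+A_Lu=0\qquad\text{for every local section $L$ of $\crb$},
\end{equation}
with smooth $r\times r$ matrices $A_L$. We use nothing else about $D$.

In coordinates, $(p,\xi^0)\notin\WF(u)$ means that for some test function $\chi$ equal to $1$ near $p$, the transform $\widehat{\chi u}(\xi)=\langle u,\chi e^{-ix\cdot\xi}\rangle$ decreases rapidly in a conic neighborhood of $\xi^0$. Write $\WF_p(u)$ for the fiber over $p$. We recall from \cite[Sections 8.1--8.2]{H1} that this is a well-defined subset of $T_p^*M\setminus\{0\}$, that it is empty exactly when $u$ is smooth near $p$, that multiplying $u$ by a smooth matrix does not enlarge it, and that $\WF_p(\bar u)=-\WF_p(u)$.

We say that $u$ \emph{extends microlocally} at $p$ if
\begin{equation}\label{eq:extends}
\WF_p(u)\cap\big(-\WF_p(u)\big)=\emptyset .
\end{equation}
The usual notion of microlocal extension to a wedge (cf.\ \cite{FL,LM}) confines $\WF_p(u)$ to a convex cone containing no line, and therefore implies \eqref{eq:extends}. We shall prove Corollary~\ref{cor:autos} in this stronger sense too.

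\subsection{Infinitesimal automorphisms}
A real vector field $X$ with distributional coefficients is an \emph{infinitesimal automorphism} if $\omega([L,X])=0$ for all smooth local sections $L$ of $\crb$ and $\omega$ of $\holforms$. The Lie derivative satisfies $(\mathcal L_L\omega)(Y)=L(\omega(Y))-\omega([L,Y])$ for every vector field $Y$, even one with distributional coefficients. Taking $Y$ in $\crb$ shows that $\mathcal L_L\omega$ is again a section of $\holforms$. Taking $Y=X$ gives
\begin{equation}\label{eq:lie}
L\big(\omega(X)\big)=(\mathcal L_L\omega)(X).
\end{equation}
Hence, if $\omega^1,\dots,\omega^r$ is a frame of $\holforms$, the vector $X^\sharp=(\omega^1(X),\dots,\omega^r(X))$ satisfies a system of the form \eqref{eq:system}. We say that $X$ extends microlocally if $X^\sharp$ does.

\section{The characteristic forms}\label{sec:characteristic}

In this section we work with germs at $p$, and modules are taken over the germs of smooth complex functions. Let $\holsheaf$ be the module of smooth sections of $\holforms$. Let $\hull$ be its smallest submodule which contains all real sections of $\holforms$ and is invariant under $\mathcal L_L$ for all sections $L$ of $\crb$. The following conditions are those of \cite[Section 6]{LB}.

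\begin{defn}
Two modules $\mathcal F\subset\mathcal G$ of one-forms are \emph{equal modulo normal crossings} if there are local coordinates $x$, generators $\omega_1,\dots,\omega_N$ of $\mathcal G$ and multiindices $\alpha_1,\dots,\alpha_N$ with $x^{\alpha_j}\omega_j\in\mathcal F$ for all $j$. At the point $p$, the structure
\begin{itemize}
\item is \emph{nondegenerate} if $\hull=\holsheaf$;
\item has \emph{normal crossing degeneracy locus} if $\hull$ and $\holsheaf$ are equal modulo normal crossings;
\item has \emph{normal crossing exceptional locus} if $\holsheaf+\overline{\holsheaf}$ and the module of all one-forms are equal modulo normal crossings.
\end{itemize}
\end{defn}

For a CR structure we have $\holforms+\overline{\holforms}=\C T^*M$, so the last condition always holds, and the first one is finite nondegeneracy.

\begin{proof}[Proof of Theorem~\ref{thm:autos}]
Let $\mathcal M$ be the module of smooth complex one-forms $\omega$ for which $\omega(X)$ is smooth near $p$. It has four properties.

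(i) \emph{It contains every real section $\theta$ of $\holforms$.} The set $\WF_p(\theta(X))$ lies in $\WF_p(X^\sharp)$, and it is symmetric because $\theta(X)$ is real. By \eqref{eq:extends} it is empty.

(ii) \emph{The module $\mathcal M\cap\holsheaf$ is invariant under each $\mathcal L_L$,} by \eqref{eq:lie}.

(iii) \emph{It is invariant under conjugation,} since $X$ is real.

(iv) \emph{If $x_j$ is a coordinate function and $x_j\omega\in\mathcal M$, then $\omega\in\mathcal M$.} Indeed, $\omega(X)=g/x_j$ almost everywhere, with $g$ smooth. Since $\omega(X)$ is locally integrable, $g$ must vanish on $\{x_j=0\}$, and so $g/x_j$ extends smoothly.

By (i) and (ii), $\hull\subset\mathcal M$. The hypothesis on the degeneracy locus and repeated use of (iv) give $\holsheaf\subset\mathcal M$. Then $\holsheaf+\overline{\holsheaf}\subset\mathcal M$ by (iii). The hypothesis on the exceptional locus and (iv) now show that $\mathcal M$ contains every one-form. Thus $X$ is smooth near $p$.
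\end{proof}

\section{Microlocal regularity for first order systems}\label{sec:microlocal}

In this section, distributions take values in $\C^r$ and test functions are scalar. The pairing $\langle\cdot,\cdot\rangle$ and the dot product on $\C^n$ are bilinear. On the Schwartz space $\mathcal S=\mathcal S(\R^n)$ we use the norms
\[
\|\phi\|_k=\max_{|\alpha|\le k}\ \sup_{z\in\R^n}\,(1+|z|)^k|\partial^\alpha\phi(z)|.
\]
We begin with operators with affine coefficients. The point of the lemma is that its constant does not involve $\gamma$.

\begin{lem}\label{lem:model}
Let $a,b\in\C^n$ and $\gamma\in\C$, suppose that $c=\imag(\bar a\cdot b)>0$, and put
\[
Q=a\cdot\nabla_z+i(b\cdot z+\gamma).
\]
If a compactly supported distribution $w$ satisfies $|\langle Qw,\phi\rangle|\le B\|\phi\|_k$ for all $\phi\in\mathcal S$, then $|\langle w,\phi\rangle|\le CB\|\phi\|_k$ for all $\phi\in\mathcal S$, where
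\[
C=2\int_0^\infty e^{-c\rho^2}(1+2|a|\rho)^k(1+2|b|\rho)^k\,d\rho .
\]
\end{lem}

\begin{proof}
For $\zeta\in\C$ let $a_\zeta=\bar\zeta a+\zeta\bar a$, and define $b_\zeta$ and $\gamma_\zeta$ in the same way. All three are real. Given $\phi\in\mathcal S$, set
\begin{equation}\label{eq:family}
\phi^\zeta(z)=e^{\Phi}\,\phi(z-a_\zeta),\qquad
\Phi=-c|\zeta|^2+ib_\zeta\cdot\big(z-\tfrac12a_\zeta\big)+i\gamma_\zeta .
\end{equation}
Then $\phi^0=\phi$ and $|e^\Phi|=e^{-c|\zeta|^2}$. The Leibniz rule and the inequality $1+|z|\le(1+|a_\zeta|)(1+|z-a_\zeta|)$ give, for every $j\geq 0$,
\begin{equation}\label{eq:gauss}
\|\phi^\zeta\|_j\le e^{-c|\zeta|^2}(1+|a_\zeta|)^j(1+|b_\zeta|)^j\,\|\phi\|_j .
\end{equation}

The vector field $\partial_{\bar\zeta}+a\cdot\nabla_z$ annihilates $\phi(z-a_\zeta)$. Since $a\cdot b_\zeta-b\cdot a_\zeta=\zeta(a\cdot\bar b-\bar a\cdot b)=-2ic\zeta$, we also have
\[
(\partial_{\bar\zeta}+a\cdot\nabla_z)\Phi
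=-c\zeta+\tfrac i2(a\cdot b_\zeta-b\cdot a_\zeta)+i(b\cdot z+\gamma)
=i(b\cdot z+\gamma).
\]
Therefore $\partial_{\bar\zeta}\phi^\zeta={}^tQ\phi^\zeta$, where ${}^tQ=-a\cdot\nabla_z+i(b\cdot z+\gamma)$ is the transpose of $Q$.

The smooth function $F(\zeta)=\langle w,\phi^\zeta\rangle$ thus satisfies $\partial_{\bar\zeta}F=\langle Qw,\phi^\zeta\rangle$. It tends to $0$ at infinity by \eqref{eq:gauss}, because $w$ is tempered. We apply the Cauchy--Pompeiu formula
\[
F(0)=\frac1{2\pi i}\int_{|\zeta|=\rho}F\,\frac{d\zeta}{\zeta}-\frac1\pi\int_{|\zeta|<\rho}\partial_{\bar\zeta}F\,\frac{d\lambda(\zeta)}{\zeta},
\]
where $\lambda$ is Lebesgue measure, and let $\rho\to\infty$. This yields
\begin{equation}\label{eq:inverse}
\langle w,\phi\rangle=-\frac1\pi\int_\C\langle Qw,\phi^\zeta\rangle\,\frac{d\lambda(\zeta)}{\zeta}.
\end{equation}
Now insert the hypothesis and \eqref{eq:gauss}, and integrate in polar coordinates.
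\end{proof}

We can now treat variable coefficients. Note that $\xi^0$ is not required to be characteristic.

\begin{thm}\label{thm:system}
Let $L=a(x)\cdot\nabla_x$ be a smooth complex vector field and $A$ a smooth $r\times r$ matrix near $0\in\R^n$. Let $\xi^0\in\R^n$ satisfy $\frac1{2i}\,\xi^0([L,\overline L]_0)<0$. If $u$ is a distribution with $Lu+Au=0$ near $0$, then $(0,\xi^0)\notin\WF(u)$.
\end{thm}

\begin{proof}
After multiplication by a cutoff function, we may assume that $a$, $A$ and $u$ are defined on $\R^n$ and have compact support. Then $f=Lu+Au$ has compact support and vanishes near $0$. Put
\[
q(x,\xi)=a(x)\cdot\xi,\qquad c(x,\xi)=\imag\big(\overline{a(x)}\cdot\nabla_xq(x,\xi)\big).
\]
Since $\xi([L,\overline L])=L\bar q-\overline Lq=-2ic$, the hypothesis says that $c(0,\xi^0)>0$. Fix $\delta>0$ such that $f=0$ for $|x|<3\delta$ and $c>0$ on the compact set
\[
K=\{(y,\xi):|y|\le\delta,\ |\xi-\xi^0|\le\delta\}.
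\]

\emph{Step 1: Rescaling.} For $(y,\xi)\in K$, $0<h\le1$ and a compactly supported distribution $v$, define $\tilde v(z)=e^{-i(y+hz)\cdot\xi/h^2}v(y+hz)$. This distribution again has compact support, and
\begin{equation}\label{eq:rescale}
\langle\tilde v,\phi\rangle=h^{-n}\Big\langle v(x),\,e^{-ix\cdot\xi/h^2}\phi\Big(\frac{x-y}h\Big)\Big\rangle .
\end{equation}
For a family $w$ of distributions depending on $(y,\xi,h)$, we write $w=O(h^s)$ if there are $C$ and $k$ such that
\[
|\langle w,\phi\rangle|\le Ch^s\|\phi\|_k\qquad\text{for all }\phi\in\mathcal S,\ (y,\xi)\in K,\ 0<h\le1 .
\]

Let $m$ bound the orders of $u$ and $f$. For $k\ge m$, the $x$-derivatives of order at most $m$ of the test function on the right of \eqref{eq:rescale} are bounded by
\[
Ch^{-2m}\big(1+|x-y|/h\big)^{-k}\|\phi\|_k .
\]
On the neighborhood $\{|x|>2\delta\}$ of the support of $f$ we have $|x-y|\ge\delta$, so the middle factor is at most $(h/\delta)^k$ there. As $k$ is arbitrary,
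\begin{equation}\label{eq:start}
\tilde u=O(h^{-n-2m}),\qquad \tilde f=O(h^s)\quad\text{for every }s.
\end{equation}

\emph{Step 2: Gaining a power of $h$.} The chain rule gives $\widetilde{\partial_jv}=(h^{-1}\partial_j+ih^{-2}\xi_j)\tilde v$. Hence
\begin{equation}\label{eq:rescaled}
h\tilde f=\big(a(y+hz)\cdot\nabla_z+ih^{-1}q(y+hz,\xi)+hA(y+hz)\big)\tilde u=(Q+hR)\tilde u,
\end{equation}
where, by Taylor's formula,
\begin{align*}
Q&=a(y)\cdot\nabla_z+i\big(\nabla_xq(y,\xi)\cdot z+h^{-1}q(y,\xi)\big),\\
R&=\Big(\int_0^1(z\cdot\nabla_x)a(y+thz)\,dt\Big)\cdot\nabla_z
+i\int_0^1(1-t)(z\cdot\nabla_x)^2q(y+thz,\xi)\,dt+A(y+hz).
\end{align*}
The coefficients of $R$, and each of their $z$-derivatives, are bounded by a constant times $(1+|z|)^2$, uniformly in $(y,\xi,h)$. The transposes of the entries of $R$ therefore satisfy $\|{}^tR_{jl}\,\phi\|_k\le C_k\|\phi\|_{k+2}$. So $w=O(h^s)$ implies $Rw=O(h^s)$.

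Lemma~\ref{lem:model} applies to $Q$, with $a=a(y)$, $b=\nabla_xq(y,\xi)$ and $\gamma=h^{-1}q(y,\xi)$. For each $k$ its constant is bounded uniformly in $(y,\xi,h)$, because $|a|$, $|b|$ and $1/c$ are bounded on $K$. Thus, by \eqref{eq:start} and \eqref{eq:rescaled},
\[
\tilde u=O(h^s)\quad\Longrightarrow\quad Q\tilde u=h(\tilde f-R\tilde u)=O(h^{s+1})\quad\Longrightarrow\quad\tilde u=O(h^{s+1}).
\]
Starting from \eqref{eq:start}, we conclude that $\tilde u=O(h^s)$ for every $s$. The index $k$ grows with $s$, but the set $K$ stays fixed.

\emph{Step 3: The Fourier transform.} Choose test functions $\chi$ and $\phi$ supported in the ball of radius $\delta/2$ about $0$, with $\chi=1$ near $0$ and $\int\phi=1$. Then
\[
\chi(x)=h^{-n}\int_{|y|\le\delta}\chi(x)\,\phi\Big(\frac{x-y}h\Big)\,dy,
\]
and so, by \eqref{eq:rescale},
\[
\widehat{\chi u}(\xi/h^2)=\int_{|y|\le\delta}\big\langle\tilde u(z),\,\chi(y+hz)\phi(z)\big\rangle\,dy .
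\]
Each norm $\|\chi(y+h\,\cdot)\phi\|_k$ is bounded uniformly in $y$ and $h$. By Step 2, $|\widehat{\chi u}(\xi/h^2)|\le C_sh^s$ for every $s$, whenever $|\xi-\xi^0|\le\delta$ and $0<h\le1$. This is rapid decrease in a conic neighborhood of $\xi^0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:levi} and Corollary~\ref{cor:autos}}

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
By hypothesis, $\crb$ has a section $L$ near $p$ with $\frac1{2i}\sigma([L,\overline L]_p)<0$. Apply Theorem~\ref{thm:system} to the equation \eqref{eq:system} for this $L$, in any coordinates centered at $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:autos}]
Let $u$ satisfy \eqref{eq:system}. This covers both $\crb$-sections and $u=X^\sharp$. Suppose first that $\sigma\in T_p^*M$ is not characteristic, and choose a section $L$ of $\crb$ with $\sigma(L_p)\neq0$. For a smooth function $g$ with $g(p)=1$ we have
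\[
\frac1{2i}\sigma\big([gL,\overline{gL}]_p\big)=\frac1{2i}\sigma\big([L,\overline L]_p\big)-\imag\big((\overline Lg)(p)\,\sigma(L_p)\big).
\]
Since $L_p\ne0$, the complex number $(\overline Lg)(p)$ can be prescribed freely, and we choose it to make the right side negative. Theorem~\ref{thm:system}, applied to $gL$, gives $\sigma\notin\WF(u)$. Together with the preceding proof, which used only \eqref{eq:system}, this shows that
\[
\WF_p(u)\subset\Lambda_p:=\{\sigma\in\charforms_p:\mathfrak L^\sigma\ge0\}.
\]
As $\mathfrak L^\sigma$ is linear in $\sigma$, the set $\Lambda_p$ is a closed convex cone. If it contains both $\sigma$ and $-\sigma$, then $\mathfrak L^\sigma=0$, and so $\sigma=0$ by Levi-nonflatness. Hence $\Lambda_p$ contains no line, and $u$ extends microlocally. The remaining assertions follow from Theorem~\ref{thm:autos}.
\end{proof}

\begin{rmk}\label{rmk:nonflat}
The term Levi-nonflat is not defined in \cite{LB}. It would not be enough to require $\mathfrak L^\sigma\neq0$ for some $\sigma$, as the product example in \cite[Section 6]{LB} shows. The CR structure on $\C_z\times\R_s\times\R_t$ spanned by $\partial_{\bar z}-iz\partial_s$ is finitely nondegenerate, and its Levi form in $ds+iz\,d\bar z-i\bar z\,dz$ is nonzero. Yet $g(t)\partial_t$ is an infinitesimal automorphism for every bounded measurable real function $g$.
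\end{rmk}

\end{document}
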